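\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[toc,page]{appendix}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{\Large The exact strong and weak separation numbers of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the complete graph $K_n$ has weak separation number $n-1$ for all $n\geq 3$, and strong separation number $n$ for all $n\geq 3$ except $n=4$, where it is $5$. The best previous upper bounds were $n+1$ and $n+9$. Both results follow from an explicit orthogonal double cover of $K_n$ by Hamiltonian paths for every $n\neq 4$, which settles the case of paths in a conjecture of Gronau, Mullin and Rosa.
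\end{abstract}

\section{Introduction}

Let $\mathcal P$ be a set of paths in a graph $G$, and for an edge $e$ let $\mathcal P(e)$ be the set of those paths that contain $e$. We call $\mathcal P$ \emph{weakly separating} if $\mathcal P(e)\neq\mathcal P(f)$ for all distinct edges $e,f$, and \emph{strongly separating} if $\mathcal P(e)\not\subseteq\mathcal P(f)$ for all distinct edges $e,f$. The least possible sizes of such systems are the \emph{weak separation number} $wsp(G)$ and the \emph{strong separation number} $ssp(G)$. In this paper we determine both numbers for complete graphs.

Separating systems go back to R\'enyi \cite{renyi}. The weak version for paths was studied by Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter and Narayanan \cite{FKKLN}, and the strong version by Balogh, Csaba, Martin and Pluh\'ar \cite{BCMP}. They conjectured that $O(n)$ paths suffice for every graph on $n$ vertices. After progress by Letzter \cite{letzter}, this was confirmed by Bonamy, Botler, Dross, Naia and Skokan \cite{BBDNS} with the bound $19n$. The constant was recently lowered to $10$ by Liu, Xu and Yang \cite{LXY} and to $7.75$ by Cranston, Noyman and Yu \cite{CNY}.

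For cliques, counting arguments give $wsp(K_n)\geq n-1$ \cite{FKKLN} and $ssp(K_n)\geq n$ \cite{FMS} when $n\geq 3$. In the other direction, Wickes \cite{wickes} showed that $wsp(K_n)\leq n$ if $n$ or $n-1$ is prime, and Fernandes, Mota and Sanhueza-Matamala \cite{FMS} showed that $ssp(K_n)=(1+o(1))n$. The best upper bounds valid for all $n$ are those of Kontogeorgiou and Stein \cite{KS}, namely
\[
wsp(K_n)\leq n+1\qquad\text{and}\qquad ssp(K_n)\leq n+9 .
\]
In Section \ref{sec4} we close both gaps.

\begin{theorem}\label{thm:weak}
For every $n\geq 3$, $wsp(K_n)=n-1$.
\end{theorem}

\begin{theorem}\label{thm:strong}
For every $n\geq 3$ with $n\neq 4$, $ssp(K_n)=n$. Moreover, $ssp(K_4)=5$.
\end{theorem}

An \emph{orthogonal double cover} (ODC) of $K_n$ is a family of $n$ spanning subgraphs such that each edge lies in exactly two members and any two members have exactly one common edge; see \cite{survey} for a survey. We call an ODC \emph{Hamiltonian} if all of its members are Hamiltonian paths. As observed in \cite{FMS}, a Hamiltonian ODC is a strongly separating path system of optimal size.

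Gronau, Mullin and Rosa \cite{GMR} conjectured that, for every $n$-vertex tree $T$ other than the path with three edges, $K_n$ has an ODC by copies of $T$. For paths, this was known only for special values of $n$. These include all products of the numbers $5$, $9$, $13$, $17$ and $29$ (Horton and Nonay \cite{HN}), certain prime powers (Anderson and Leonard \cite{AL}), and the odd squares $n\geq 9$ and their doubles (Leck \cite{leck}). In Section \ref{sec3} we prove the conjecture for all paths.

\begin{theorem}\label{thm:odc}
For every $n\geq 2$ with $n\neq 4$, $K_n$ has a Hamiltonian ODC.
\end{theorem}

The proof is elementary and constructive, and it does not rely on any of the results above.

\section{Definitions and Preliminaries}\label{sec2}

We write $[t]:=\{1,\dots,t\}$, and $[v_1,\dots,v_r]$ for the oriented path with first vertex $v_1$ and last vertex $v_r$.

Specifying an ODC $(G_a)_{a\in I}$ of $K_n$, where $|I|=n$, amounts to giving a bijection $\{a,b\}\mapsto e(a,b)$ from the $2$-subsets of $I$ to $E(K_n)$. The member $G_a$ then has the edge set $\{e(a,b):b\neq a\}$. We use the following four facts.

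\begin{itemize}[leftmargin=13mm]
\item[\textbf{(D1)}] \emph{A connected member of an ODC with maximum degree at most $2$ is a Hamiltonian path.} Indeed, it has $n$ vertices and $n-1$ edges.

\item[\textbf{(D2)}] \emph{The paths of a Hamiltonian ODC of $K_t$, $t\geq 2$, can be oriented so that every vertex is first in exactly one path and last in exactly one path.} Indeed, the degrees of a vertex in the $t$ paths are $1$ or $2$ and add up to $2(t-1)$, so it is an end of exactly two paths. Joining the two ends of each path therefore gives a $2$-regular multigraph, and we orient each of its cycles cyclically.

\item[\textbf{(D3)}] \emph{Let $a,b\in\Z_q$ be such that $a-b$ is a unit. If an equivalence relation on $\Z_q$ satisfies $j\sim a-j$ and $j\sim b-j$ for all $j$, then it has only one class.} Indeed, $j\sim b-j\sim j+(a-b)$.

\item[\textbf{(D4)}] \emph{Let $a,b\in I$ be distinct and let $Z\subseteq I\setminus\{a,b\}$. Interchanging the values of $e(a,z)$ and $e(b,z)$ for every $z\in Z$ gives another ODC, in which only $G_a$ and $G_b$ have changed.} Indeed, the map $e$ is still a bijection, and each $G_z$ with $z\in Z$ keeps both edges.
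\end{itemize}

Given an odd prime $p=2k+1$, we put $\cl{x}:=\{x,-x\}$ for $x\in\Z_p\setminus\{0\}$, and
\[
U:=\{\cl{x}:x\in\Z_p\setminus\{0\}\},\qquad H:=\{1,\dots,k\}\subseteq\Z_p,\qquad \overline H:=\Z_p\setminus H=\{0,-1,\dots,-k\}.
\]
Thus $h\mapsto\cl h$ is a bijection from $H$ to $U$.

\begin{lemma}\label{lem:prime}
Let $p=2k+1$ be an odd prime. The formula $e(h,h'):=\{\cl{h+h'},\cl{h-h'}\}$ defines a bijection from the $2$-subsets of $H$ to the edges of the clique on $U$. For each $h\in H$, the edges $e(h,h')$ with $h'\neq h$ form the Hamiltonian path
\[
S_h:=[\cl{2h},\cl{4h},\dots,\cl{2kh}],
\]
whose last vertex is $\cl h$. In particular, $K_k$ has a Hamiltonian ODC if $k\geq 2$.
\end{lemma}

\begin{proof}
For distinct $h,h'\in H$, the classes $\cl{h+h'}$ and $\cl{h-h'}$ are defined and distinct. They do not change if we interchange $h$ and $h'$, and a change of sign of $h'$ merely swaps them. The inverse map sends $\{\cl x,\cl y\}$ to the representatives in $H$ of $\cl{\frac{x+y}2}$ and $\cl{\frac{x-y}2}$.

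Each of the lists $1,3,\dots,2k-1$ and $2,4,\dots,2k$ represents every class in $U$ once. So the classes $\cl{h'}\neq\cl h$ are the classes $\cl{(2j+1)h}$ with $j\in[k-1]$, and these give the edges $\{\cl{2jh},\cl{(2j+2)h}\}$ of $S_h$. Finally, $2kh=-h$.
\end{proof}

We claim no novelty for Lemma \ref{lem:prime}. To our recollection, its case of odd $k$ was obtained by M.~A.~Ollis in the language of terraces (for this notion see \cite{ollis}).

\begin{example}
For $p=7$, writing $x$ for $\cl x$, we obtain the paths $P_1:=[1,2,3]$, $P_2:=[2,3,1]$ and $P_3:=[3,1,2]$, already oriented as in \textbf{(D2)}. Throughout Section \ref{sec3} we use them to build a Hamiltonian ODC of $K_{10}$.
\end{example}

\subsection{Overview of the Construction}

We argue by induction on the factorisation of $2n+1$. If this number is prime, Lemma \ref{lem:prime} applies. Otherwise $2n+1=p(2t+1)$, where $p=2k+1$ is its least prime factor, and so $n=pt+k$. We take a Hamiltonian ODC of $K_t$, replace each vertex by a \emph{level} with $p$ vertices, and add the $k$ vertices of $U$. Each path $P_i$ of the small cover gives rise to $p$ graphs $Q_{i,c}$. Each of these consists of $p$ disjoint strands that follow $P_i$ through the levels and are tied together in pairs at both ends. There are $k$ further graphs $R_h$, each made up of the path $S_h$ and one cycle in every level. Together these $n$ graphs form an ODC, but two difficulties remain.

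\paragraph{I. The strands of $Q_{i,c}$ may close up into cycles.}
The pairings at the two ends are reflections of $\Z_p$, so by \textbf{(D3)} it is enough to make them different. We achieve this by permuting the indices $c$ in a few places.

\paragraph{II. Each graph $R_h$ has $t+1$ components.}
We use \textbf{(D4)} to exchange $t$ edges between $R_h$ and $Q_{1,h}$, which threads the components of $R_h$ into one path. In $Q_{1,h}$ the exchange replaces the $p$ strands by $p-1$ new ones. These are again tied together by two reflections, now of $\Z_{p-1}$, whose product is the rotation by $2t+1$. Since $p$ is the \emph{least} prime factor of $2n+1$, the numbers $2t+1$ and $p-1$ are coprime, and so we obtain a path.

\medskip
Blowing up a Hamiltonian ODC and tying the strands by matchings at the two ends is the idea behind the product construction of Horton and Nonay \cite{HN}. Adding vertices that subdivide edges, together with new paths that collect the edges of a single difference, is close to the construction in \cite{KS}. The main new ingredient is the exchange in II.

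\section{Proof that $K_n$ has a Hamiltonian ODC for $n\neq 4$}\label{sec3}

The inductive step is the following.

\begin{lemma}\label{lem:step}
Let $p=2k+1$ be an odd prime, and let $t\geq 2$ satisfy $\gcd(2t+1,p-1)=1$ and $(p,t)\neq(3,2)$. If $K_t$ has a Hamiltonian ODC, then so does $K_{pt+k}$.
\end{lemma}

We prove Lemma \ref{lem:step} in Sections \ref{sec:cover}--\ref{sec:exchange} and deduce Theorem \ref{thm:odc} in Section \ref{sec:induction}.

\subsection{An orthogonal double cover}\label{sec:cover}

Let $P_1,\dots,P_t$ be a Hamiltonian ODC of $K_t$, oriented as in \textbf{(D2)}, and name the vertices so that $P_1=[1,2,\dots,t]$. Let $f_i$ and $\ell_i$ be the first and the last vertex of $P_i$. Then $f_i\neq\ell_i$, and both $i\mapsto f_i$ and $i\mapsto\ell_i$ are permutations of $[t]$.

As the vertex set of $K_{pt+k}$ we take $U\cup([t]\times\Z_p)$, and we call $\{x\}\times\Z_p$ \emph{level} $x$. The members of our ODC are named
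\[
Q_{i,c}\quad(i\in[t],\ c\in\Z_p)\qquad\text{and}\qquad R_h\quad(h\in H).
\]
The construction depends on a sign $\varepsilon_i\in\{1,-1\}$ and a permutation $\alpha_i$ of $\Z_p$ for each $i\in[t]$, and on a permutation $\rho_{xy}$ of $\Z_p$ for each edge $xy$ of $K_t$. These are chosen in Section \ref{sec:parameters}. We assign an edge to each pair of members as follows.

\begin{itemize}[leftmargin=13mm]
\item[\textbf{(E1)}] For $h\neq h'$, let $e(R_h,R_{h'}):=\{\cl{h+h'},\cl{h-h'}\}$.

\item[\textbf{(E2)}] For $c\neq c'$, let $e(Q_{i,c},Q_{i,c'}):=\{\cl{\alpha_i(c)-\alpha_i(c')},\ (f_i,\alpha_i(c)+\alpha_i(c'))\}$.

\item[\textbf{(E3)}] Let $e(Q_{i,c},R_h):=\{(\ell_i,\varepsilon_ic-h),\ (\ell_i,\varepsilon_ic+h)\}$.

\item[\textbf{(E4)}] For $i<j$, let $xy$ be the common edge of $P_i$ and $P_j$, where $x$ precedes $y$ on $P_i$, and let
$e(Q_{i,c},Q_{j,c'}):=\{(x,c'-\rho_{xy}(c)),\ (y,c'+\rho_{xy}(c))\}$.
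\end{itemize}

This assignment is a bijection for any choice of the parameters. By Lemma \ref{lem:prime}, \textbf{(E1)} uses each edge inside $U$ once. An edge $\{\cl u,(x,s)\}$ arises only in \textbf{(E2)}, for the unique $i$ with $f_i=x$ and for $\{\alpha_i(c),\alpha_i(c')\}=\{\frac{s+u}2,\frac{s-u}2\}$. An edge $\{(x,s),(x,s')\}$ arises only in \textbf{(E3)}, for the unique $i$ with $\ell_i=x$, for $\varepsilon_ic=\frac{s+s'}2$ and for $\cl h=\cl{\frac{s-s'}2}$. Finally, an edge $\{(x,s),(y,s')\}$ with $x\neq y$ arises only in \textbf{(E4)}. Here $P_i$ and $P_j$ are the two paths containing $xy$ and, if $x$ precedes $y$ on $P_i$, we have $c'=\frac{s+s'}2$ and $\rho_{xy}(c)=\frac{s'-s}2$. So we have defined an ODC.

By \textbf{(E1)} and \textbf{(E3)}, the graph $R_h$ consists of the path $S_h$ and, in every level $x$, the $p$-cycle with edges $\{(x,s),(x,s+2h)\}$, $s\in\Z_p$. The edges of $Q_{i,c}$ are the following.

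\begin{itemize}[leftmargin=13mm]
\item[\textbf{(P1)}] Each vertex $\cl u\in U$ is joined to the two vertices $(f_i,2\alpha_i(c)\pm u)$.

\item[\textbf{(P2)}] Distinct vertices $(\ell_i,s)$ and $(\ell_i,s')$ are joined whenever $s+s'=2\varepsilon_ic$.

\item[\textbf{(P3)}] For each edge $xy$ of $P_i$, with $x$ preceding $y$, there is a perfect matching between levels $x$ and $y$. Let $P_j$ be the other path containing $xy$. The matching joins $(x,s)$ to $(y,s+2\rho_{xy}(c))$ if $i<j$, and to $(y,2c-s)$ if $i>j$.
\end{itemize}

In particular, $Q_{i,c}$ has maximum degree at most $2$, and $(\ell_i,\varepsilon_ic)$ has degree $1$ in it. The matchings in \textbf{(P3)} form $p$ disjoint paths from level $f_i$ to level $\ell_i$, which cover all the levels. We call them the \emph{strands} of $Q_{i,c}$. Define $\theta_i(c)\in\Z_p$ by requiring that the strand ending at $(\ell_i,\varepsilon_ic)$ starts at $(f_i,\theta_i(c))$. Note that $\theta_i$ does not depend on $\alpha_i$. We claim that

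\begin{itemize}[leftmargin=13mm]
\item[\textbf{(P4)}] if $\theta_i(c)\neq 2\alpha_i(c)$, then $Q_{i,c}$ is a Hamiltonian path.
\end{itemize}

To see this, call the strand starting at $(f_i,s)$ strand $s$. By \textbf{(P1)}, strands $s$ and $4\alpha_i(c)-s$ lie in the same component. By \textbf{(P3)}, strand $s$ ends at $(\ell_i,\eta s+\mu)$, where $\eta\in\{1,-1\}$ and $\mu\in\Z_p$ do not depend on $s$. As $\varepsilon_ic=\eta\theta_i(c)+\mu$, property \textbf{(P2)} shows that strands $s$ and $2\theta_i(c)-s$ lie in the same component. Since $p$ is an odd prime, $4\alpha_i(c)-2\theta_i(c)$ is a unit, so by \textbf{(D3)} all strands lie in one component. Every vertex of $U$ has a neighbour on a strand. Hence $Q_{i,c}$ is connected, and \textbf{(D1)} proves the claim.

\subsection{Choosing the parameters}\label{sec:parameters}

We first define a number $d\in\{1,2\}$ and a permutation $\rho$ of $\Z_p$ that fixes every element of $H$.

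\begin{itemize}
\item If $p\mid 2t+1$, let $d:=1$, and let $\rho$ permute the $k+1\geq 2$ elements of $\overline H$ in a single cycle.
\item If $p\nmid 2t+1$, let $\rho$ be the transposition of $0$ and $-1$. Let $d:=1$ if $p\nmid 2t-1$, and $d:=2$ otherwise.
\end{itemize}

If $t=2$ and $d=2$, then $p=3$, which we have excluded. So $d\leq t-1$. We put $\rho_{xy}:=\rho$ for the first $d$ edges $xy$ of $P_1$, and we let $\rho_{xy}$ be the identity for all other edges of $K_t$.

For $i=1$, let $\varepsilon_1:=-1$ and let $\alpha_1$ be the identity. By \textbf{(P3)}, the strand of $Q_{1,c}$ starting at $(1,s)$ ends at $\big(t,\,s+2(t-1-d)c+2d\rho(c)\big)$. Therefore
\[
\delta(c):=2\alpha_1(c)-\theta_1(c)=(2t+1)c+2d\big(\rho(c)-c\big).
\]
We check that $\delta(c)\neq 0$ for every $c\in\overline H$. If $p\mid 2t+1$, then $\delta(c)=2(\rho(c)-c)\neq 0$. If $p\nmid 2t+1$, then $\delta(0)=-2d\neq 0$, and $\delta(c)=(2t+1)c\neq 0$ for $c\notin\{0,-1\}$. Also $\delta(-1)=-(2t+1-2d)$, which equals $-(2t-1)\neq 0$ if $d=1$, and equals $2\neq 0$ if $d=2$.

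Now let $i\geq 2$. If an edge $xy$ lies in $P_i$ and in $P_j$ with $j>i$, then it does not lie in $P_1$, so $\rho_{xy}$ is the identity. Hence every matching in \textbf{(P3)} is of the form $s\mapsto s+2c$ or $s\mapsto 2c-s$, and which of the two occurs does not depend on $c$. It follows that there are $\eta_i\in\{1,-1\}$ and $\lambda_i\in\Z_p$ such that, for all $c$ and $s$, the strand of $Q_{i,c}$ starting at $(f_i,s)$ ends at $(\ell_i,\eta_is+\lambda_ic)$. Choose $\varepsilon_i\in\{1,-1\}$ with $\varepsilon_i\neq\lambda_i$ in $\Z_p$. Then $\theta_i(c)=\eta_i(\varepsilon_i-\lambda_i)c$ is a permutation of $\Z_p$, and hence so is
\[
\alpha_i(c):=\frac{\theta_i(c)+1}{2}.
\]
With this choice, $2\alpha_i(c)\neq\theta_i(c)$ for all $c$. By \textbf{(P4)}, we conclude that

\begin{itemize}[leftmargin=13mm]
\item[\textbf{(C1)}] $Q_{i,c}$ is a Hamiltonian path whenever $i\geq 2$ or $c\in\overline H$.
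\end{itemize}

\begin{example}[cont]
Take $p=t=3$, so that $H=\{1\}$ and $pt+k=10$. Write $u$ for the only vertex of $U$, and $x_s$ for $(x,s)$. Here $d=1$, and $\rho$ transposes $0$ and $2$. We find $(\eta_2,\lambda_2)=(-1,1)$ and $(\eta_3,\lambda_3)=(1,0)$. Choosing $\varepsilon_2=-1$ and $\varepsilon_3=1$ gives $\alpha_2(c)=c+2$ and $\alpha_3(c)=2c+2$. The eight paths provided by \textbf{(C1)} are listed in Table \ref{tab:ten}. The two remaining members are
\[
Q_{1,1}=[1_2,2_1,3_0,3_1,2_2,1_0,u,1_1,2_0,3_2]
\]
and $R_1$, which consists of three triangles and the isolated vertex $u$.
\end{example}

\subsection{The exchange}\label{sec:exchange}

It remains to deal with $R_h$ and $Q_{1,h}$ for $h\in H$. Let $Z:=\{Q_{j,0}:j\in[t]\}$. For each $h\in H$, we apply \textbf{(D4)} to the members $R_h$ and $Q_{1,h}$ and the set $Z$. Since $0\notin H$, none of these $2k$ members belongs to $Z$. So the $k$ exchanges concern disjoint sets of pairs and do not affect each other. The outcome is an ODC in which the paths from \textbf{(C1)} are unchanged. We denote the new members by $R_h'$ and $Q_{1,h}'$.

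Fix $h\in H$, and rename the vertices of the levels by
\[
v(x,j):=(x,(2j+1)h)\qquad(x\in[t],\ 0\leq j\leq p-1).
\]
Thus $v(x,0)=(x,h)$ and $v(x,p-1)=(x,-h)$, and the cycle of $R_h$ in level $x$ visits $v(x,0),v(x,1),\dots,v(x,p-1)$ in this order.

By \textbf{(E3)} we have $e(Q_{j,0},R_h)=\{(\ell_j,-h),(\ell_j,h)\}$, and $\ell_j$ runs through $[t]$ as $j$ does. So the edges that move from $R_h$ to $Q_{1,h}$ form the set
\[
A:=\big\{\{v(x,0),v(x,p-1)\}:x\in[t]\big\}.
\]
By \textbf{(E2)} we have $e(Q_{1,h},Q_{1,0})=\{\cl h,(1,h)\}$. For $j\geq 2$, rule \textbf{(E4)} and $\rho(h)=h$ give $e(Q_{1,h},Q_{j,0})=\{(x,-h),(x+1,h)\}$, where $\{x,x+1\}$ is the common edge of $P_1$ and $P_j$. Every edge of $P_1$ occurs for exactly one $j$. So the edges that move from $Q_{1,h}$ to $R_h$ form the set
\[
B:=\big\{\{\cl h,v(1,0)\}\big\}\cup\big\{\{v(x,p-1),v(x+1,0)\}:x\in[t-1]\big\}.
\]

The graph $R_h'=R_h-A+B$ runs along $S_h$ to its last vertex $\cl h$, and then continues through
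\[
v(1,0),\dots,v(1,p-1),\ v(2,0),\dots,v(2,p-1),\ \dots,\ v(t,0),\dots,v(t,p-1).
\]
Hence

\begin{itemize}[leftmargin=13mm]
\item[\textbf{(C2)}] $R_h'$ is a Hamiltonian path.
\end{itemize}

We turn to $Q_{1,h}'=Q_{1,h}-B+A$. The set $A$ is a matching, and the only vertex covered by $A$ but not by $B$ is $v(t,p-1)=(\ell_1,\varepsilon_1h)$, which has degree $1$ in $Q_{1,h}$. So $Q_{1,h}'$ has maximum degree at most $2$, and by \textbf{(D1)} it suffices to show that it is connected.

We rewrite \textbf{(P1)}--\textbf{(P3)} for $Q_{1,h}$ in the new notation. Two vertices $v(1,j)\neq v(1,j')$ have a common neighbour in $U$ if $j+j'\equiv 1\pmod p$, and for the pair $\{0,1\}$ this neighbour is $\cl h$. Two vertices $v(t,j)\neq v(t,j')$ are adjacent if $j+j'\equiv-2\pmod p$. The matchings between consecutive levels increase $j$ by $1$ modulo $p$. Consequently, $Q_{1,h}'$ consists of $A$ and

\begin{enumerate}[(a)]
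\item the edges $\{v(x,j),v(x+1,j+1)\}$, for $x\in[t-1]$ and $0\leq j\leq p-2$;
\item the edges $\{v(t,j),v(t,p-2-j)\}$, for $0\leq j\leq p-2$;
\item the edge $\{\cl h,v(1,1)\}$, and paths of length $2$ through the other vertices of $U$, which join $v(1,j)$ to $v(1,p+1-j)$ for $2\leq j\leq p-1$ with $j\neq\frac{p+1}2$.
\end{enumerate}

Contract the edges of $A$, which does not affect connectivity. This identifies $v(x,0)$ with $v(x,p-1)$, so from now on we read the second argument of $v$ modulo $p-1$. The edges in (a) now form the $p-1$ disjoint paths
\[
T_j:=[v(1,j),v(2,j+1),\dots,v(t,j+t-1)]\qquad(j\in\Z_{p-1}),
\]
which cover all vertices outside $U$.

By (b), the paths $T_j$ and $T_{j'}$ are joined by an edge if $(j+t-1)+(j'+t-1)\equiv-1\pmod{p-1}$. That is, $T_j$ and $T_{1-2t-j}$ lie in the same component for every $j$. By (c), the same is true of $T_j$ and $T_{2-j}$, because $p+1\equiv 2\pmod{p-1}$. This includes the two residues $j=1$ and $j=\frac{p+1}2$ omitted in (c), since for them $2-j\equiv j$. The difference $2-(1-2t)=2t+1$ is a unit in $\Z_{p-1}$ by hypothesis. So by \textbf{(D3)} all the paths $T_j$ lie in one component, and by (c) so do the vertices of $U$. Hence

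\begin{itemize}[leftmargin=13mm]
\item[\textbf{(C3)}] $Q_{1,h}'$ is a Hamiltonian path.
\end{itemize}

By \textbf{(C1)}, \textbf{(C2)} and \textbf{(C3)}, the new ODC is Hamiltonian. This proves Lemma \ref{lem:step}. \qed

\begin{example}[cont]
In $K_{10}$, the set $A$ consists of the edges $1_11_2$, $2_12_2$ and $3_13_2$, and $B$ consists of $u1_1$, $1_22_1$ and $2_23_1$. Table \ref{tab:ten} shows the cover after the exchange.
\end{example}

\begin{table}[ht]
\centering
\caption{The Hamiltonian ODC of $K_{10}$ from the running example.}
\label{tab:ten}
\begin{tabular}{c|c}
member & path\\
\hline
$Q_{1,0}$ & $[1_0,2_1,3_1,3_2,2_2,1_1,u,1_2,2_0,3_0]$\\
$Q_{1,2}$ & $[1_1,2_1,3_2,3_0,2_2,1_2,u,1_0,2_0,3_1]$\\
$Q_{2,0}$ & $[2_1,3_2,1_2,1_1,3_1,2_2,u,2_0,3_0,1_0]$\\
$Q_{2,1}$ & $[2_0,3_2,1_1,1_0,3_1,2_1,u,2_2,3_0,1_2]$\\
$Q_{2,2}$ & $[2_2,3_2,1_0,1_2,3_1,2_0,u,2_1,3_0,1_1]$\\
$Q_{3,0}$ & $[3_1,1_2,2_1,2_2,1_1,3_2,u,3_0,1_0,2_0]$\\
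$Q_{3,1}$ & $[3_2,1_0,2_2,2_0,1_2,3_0,u,3_1,1_1,2_1]$\\
$Q_{3,2}$ & $[3_0,1_1,2_0,2_1,1_0,3_1,u,3_2,1_2,2_2]$\\
\hline
$Q_{1,1}'$ & $[u,1_0,2_2,2_1,3_0,3_1,3_2,2_0,1_1,1_2]$\\
$R_1'$ & $[u,1_1,1_0,1_2,2_1,2_0,2_2,3_1,3_0,3_2]$
\end{tabular}
\end{table}

\subsection{The induction}\label{sec:induction}

\begin{proof}[Proof of Theorem \ref{thm:odc}]
Let $n\geq 2$ with $n\neq 4$, and assume that the theorem holds for all smaller orders. If $2n+1$ is prime, we use Lemma \ref{lem:prime}. If $n\in\{7,13\}$, we use Lemma \ref{lem:small} in Appendix \ref{appendix}. Otherwise, let $p=2k+1$ be the least prime factor of $2n+1$, and write $2n+1=p(2t+1)$. Then $n=pt+k$ and $1\leq t<n$.

Every prime factor of $2t+1$ is at least $p$, so $\gcd(2t+1,p-1)=1$. If $t=1$ or $t=4$, then $3\mid 2t+1$, so $p=3$ and $n=4$ or $n=13$, respectively. If $(p,t)=(3,2)$, then $n=7$. None of these cases occurs. Thus $t\geq 2$ and $t\neq 4$, so $K_t$ has a Hamiltonian ODC by induction, and Lemma \ref{lem:step} yields one of $K_n$.
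\end{proof}

\section{Proof that $wsp(K_n)=n-1$, and $ssp(K_n)=n$ for $n\neq4$}\label{sec4}

Let $n\geq 3$. The general lower bounds below are those of \cite{FKKLN} and \cite{FMS}. We include the short arguments, since the case of equality is needed for $K_4$.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $\mathcal P$ be a weakly separating system of $m$ paths in $K_n$. At most one edge lies in no path, and at most $m$ edges lie in exactly one. Hence
\[
m(n-1)\geq\sum_e|\mathcal P(e)|\geq n(n-1)-2-m .
\]
So $m\geq n-1-\frac2n>n-2$, that is, $m\geq n-1$.

For $n\neq 4$, let $\mathcal P$ be a Hamiltonian ODC of $K_n$, which exists by Theorem \ref{thm:odc}. The sets $\mathcal P(e)$ are distinct and have size $2$. They remain distinct when one fixed path is deleted from $\mathcal P$, so the other $n-1$ paths are weakly separating. For $n=4$, the paths
\[
W_1:=[1,2,3,4],\qquad W_2:=[2,4,3,1],\qquad W_3:=[4,1,3,2]
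\]
are weakly separating. Indeed, the edges $12$, $24$, $14$, $34$, $23$, $13$ lie in the paths with index sets $\{1\}$, $\{2\}$, $\{3\}$, $\{1,2\}$, $\{1,3\}$, $\{2,3\}$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $\mathcal P$ be a strongly separating system of $m$ paths in $K_n$. Every edge lies in some path. Let $s$ be the number of edges that lie in exactly one path. A path containing such an edge has no other edge, so
\begin{equation}\label{eq:count}
n(n-1)-s\leq\sum_e|\mathcal P(e)|\leq s+(m-s)(n-1).
\end{equation}
Thus $m(n-1)\geq n(n-1)+s(n-3)$, and $m\geq n$. For $n\neq 4$, a Hamiltonian ODC attains this bound, because no set of size $2$ contains a different one.

Suppose that $n=m=4$. Then $s=0$ and equality holds throughout \eqref{eq:count}. So all four paths are Hamiltonian, and every edge lies in exactly two of them. The first and the last edge of a Hamiltonian path in $K_4$ form a perfect matching, and $K_4$ has only three perfect matchings. Hence two of the paths have two common edges $e$ and $f$, and $\mathcal P(e)=\mathcal P(f)$, a contradiction. Therefore $ssp(K_4)\geq 5$.

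Finally, add $W_4:=[1,2,4]$ and $W_5:=[1,4]$ to the paths $W_1,W_2,W_3$ above. The index sets of the edges $12$, $24$, $14$ become $\{1,4\}$, $\{2,4\}$, $\{3,5\}$, and the others do not change. The six sets are distinct and have size $2$, so $ssp(K_4)=5$.
\end{proof}

\begin{appendices}

\section{Two small cliques}\label{appendix}

The induction does not reach the orders $7$ and $13$. We do not claim that these two cases are new (for $13$, see \cite{HN}), but we give explicit covers to keep the proof self-contained.

\begin{lemma}\label{lem:small}
Both $K_7$ and $K_{13}$ have a Hamiltonian ODC.
\end{lemma}

\begin{proof}
For $K_7$, take the paths in Table \ref{tab:seven}. The entry in row $i$ and column $j$ is the common edge of $P_i$ and $P_j$, and each of the $21$ edges appears exactly once.

\begin{table}[ht]
\centering
\caption{A Hamiltonian ODC of $K_7$.}
\label{tab:seven}
\begin{tabular}{c|cccccc}
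 & $P_2$ & $P_3$ & $P_4$ & $P_5$ & $P_6$ & $P_7$\\
\hline
$P_1=[1,2,3,4,5,6,7]$ & 67 & 12 & 56 & 23 & 45 & 34\\
$P_2=[5,3,1,4,2,7,6]$ &    & 13 & 14 & 24 & 27 & 35\\
$P_3=[6,3,1,2,5,7,4]$ &    &    & 47 & 57 & 36 & 25\\
$P_4=[3,7,4,1,5,6,2]$ &    &    &    & 37 & 15 & 26\\
$P_5=[5,7,3,2,4,6,1]$ &    &    &    &    & 46 & 16\\
$P_6=[3,6,4,5,1,7,2]$ &    &    &    &    &    & 17\\
$P_7=[7,1,6,2,5,3,4]$ &    &    &    &    &    &
\end{tabular}
\end{table}

For $K_{13}$, we use the vertex set $\Z_{13}$ and the Hamiltonian path
\[
P:=[3,4,0,11,6,10,7,2,9,8,5,12,1],
\]
which is a modification of the path $P(13)$ of Wickes \cite{wickes}. For each $\tau\in[6]$, it has exactly two edges of difference $\pm\tau$, namely $\{x,x+\tau\}$ and $\{y,y+\tau\}$ with the following values.
\[
\begin{array}{c|cccccc}
\tau & 1 & 2 & 3 & 4 & 5 & 6\\
\hline
x & 3 & 11 & 5 & 0 & 2 & 9\\
y & 8 & 12 & 7 & 6 & 6 & 12\\
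y-x & 5 & 1 & 2 & 6 & 4 & 3
\end{array}
\]
So every edge of $K_{13}$ lies in exactly two of the translates $P+a$, $a\in\Z_{13}$. Two distinct translates $P+a$ and $P+b$ share one edge of difference $\pm\tau$ if $a-b=\pm(y-x)$, and none otherwise. Since the last row is a permutation of $[6]$, they share exactly one edge in total.
\end{proof}

\end{appendices}

\end{document}
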